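\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

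\title[Bott vanishing and sharp bounds]{Bott vanishing and sharp bounds for morphisms from a very general hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a very general hypersurface $X\subset\PP^{n+1}$ of degree $d$, where $n,d\ge 3$, or $n=2$ and $d\ge 4$, and a non-isomorphic morphism $f$ from $X$ onto a normal projective variety $Y$ of positive dimension. With no assumption on $\deg f$, we prove that $Y$ is a klt Fano variety with $-f^*K_Y\sim kH$ for some $k\ge n+1$, that $Y$ satisfies Bott vanishing, and that it has the Hodge numbers of $\PP^n$. We then prove that $\deg f\ge d$, with equality only for linear projections. As corollaries, $f$ is a linear projection if $\deg f$ is prime and either $n$ is even or $Y$ is factorial, and $Y\cong\PP^n$ if $Y$ is smooth and $n\le 4$.
\end{abstract}

\maketitle
\tableofcontents

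\section{Introduction}

All varieties are defined over $\C$.

Every hypersurface $X\subset\PP^{n+1}$ has finite morphisms onto $\PP^n$, and hence onto all finite images of $\PP^n$. When $X$ is very general, one expects any target other than $X$ itself to resemble these. For smooth targets, Lee, Luo and Zhang \cite[Conjecture 1.1]{LLZ} formulate the expectation as follows.

\begin{conjecture}\label{conj}
Suppose that $X\subset\PP^{n+1}$ is very general, $n\ge2$ and $\Pic X=\Z$. If $X$ maps onto a smooth projective $n$-fold $Y$ by a morphism whose degree is large in terms of $n$ and $\deg X$, then $Y\cong\PP^n$.
\end{conjecture}

For $n\le3$ this is due to Amerik \cite{Am97,Am98}. Kawakami and Totaro \cite[Propositions 2.7 and 3.8]{KT} gave another proof, by showing that a variety of Picard number one which receives morphisms of unbounded degree from $X$ satisfies Bott vanishing. For all $n\ge3$, the main theorem of Lee, Luo and Zhang \cite[Theorem 1.2]{LLZ} says that a normal target is a klt Fano variety once the degree of the morphism exceeds a constant $C(n,d)$.

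Our first main result removes this constant, gives the optimal lower bound for $-K_Y$, and shows that a single morphism, of any degree at least two, already forces Bott vanishing. Let $H$ be the hyperplane class of $X$. For a Weil divisor $D$ on a normal variety $Y$, write $\Omega^{[p]}_Y(D)=(\Omega^p_Y\otimes\cO_Y(D))^{\vee\vee}$.

\begin{theorem}\label{thm: main}
Let $X\subset\PP^{n+1}$ be a very general hypersurface of degree $d$, where $n,d\ge3$, or $n=2$ and $d\ge4$. Let $f:X\to Y$ be a surjective morphism, not an isomorphism, to a normal projective variety of positive dimension. Then the following hold.
\begin{enumerate}
\item $Y$ is a klt Fano variety, and $-f^*K_Y\sim kH$ with $k\ge n+1$.
\item $H^q(Y,\Omega_Y^{[p]}(D))=0$ for all $q>0$, all $p\ge0$ and all ample Weil divisors $D$. In particular, $H^1(Y,T_Y)=0$.
\item $H^q(Y,\Omega_Y^{[p]})$ is zero for $p\ne q$ and one-dimensional for $0\le p=q\le n$, and $Y$ has the Betti numbers of $\PP^n$.
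\end{enumerate}
\end{theorem}

Our second main result concerns the degree. We call $f$ a \emph{linear projection} if, up to an isomorphism $Y\cong\PP^n$, it is the projection from a point of $\PP^{n+1}\setminus X$.

\begin{theorem}\label{thm: degree}
In the situation of Theorem \ref{thm: main}, the following hold.
\begin{enumerate}
\item $\deg f\ge d+k-n-1$, with equality if and only if $f$ is a linear projection. In particular $\deg f\ge d$, and $\deg f=d$ only for linear projections.
\item If $n$ is even, then $d$ divides $\deg f$.
\item If $\deg f$ is prime, and either $n$ is even or $Y$ is factorial, then $f$ is a linear projection.
\end{enumerate}
\end{theorem}

Theorem \ref{thm: main} also settles Conjecture \ref{conj} in dimension four, with no condition on the degree, although Fano fourfolds have not been classified.

\begin{corollary}\label{cor: pn}
In the situation of Theorem \ref{thm: main}, suppose that $Y$ is smooth. If $n\le4$, or if $Y$ is a hypersurface in $\PP^{n+1}$, then $Y\cong\PP^n$. In particular, $X$ never maps onto a smooth quadric.
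\end{corollary}

\begin{remark}
$ $
\begin{enumerate}
\item A linear projection has $k=n+1$ and degree $d$, so both lower bounds are attained. The assumption $d\ge3$ is needed: the quotient of a quadric by an involution without fixed divisors has $k=n$.
\item The lower bound in \cite[Lemma 5.4]{LLZ} is $\deg f\ge d-n$, for $d\ge n+3$. The description of the case $\deg f=d$ confirms the expectation in \cite[Remark 1.5(3)]{LLZ}.
\item For $Y$ factorial, $\deg f$ prime and $d$ large, \cite[Theorem 1.4]{LLZ} gives $\deg f\le d$. The conclusion $Y\cong\PP^n$ is reached in \cite[Corollaries 4.7 and 4.8]{LLZ} for smooth $Y$ under further conditions. Theorem \ref{thm: degree}(3) contains these statements.
\item For smooth $Y$, Amerik \cite[Corollary 2.2]{Am98} showed that the Hodge numbers of $Y$ are those of $X$ or those of $\PP^n$. Theorem \ref{thm: main}(3) excludes the first alternative.
\end{enumerate}
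\end{remark}

The proofs follow the infinitesimal approach to Noether--Lefschetz problems (cf.~\cite[Chapter 6]{Vo}, and \cite{Am98} for the present question). The main step is Proposition \ref{prop: key}: when $X$ moves to first order, $Y$ does not move. It is obtained by multiplying the Kodaira--Spencer class by sections of $\omega_{X/Y}$ and taking traces. We combine it with the splitting of differential forms by the trace, as used in \cite{KT}, and with a Cayley--Bacharach argument in the style of \cite{BCD}, applied to two fibres at once.

We do not prove Conjecture \ref{conj} for $n\ge5$; see Section \ref{sec: questions}.

\section{Preliminary results}

\begin{setup}\label{notation} {\bf Terminology and Notation.}
Throughout, $f:X\to Y$ is as in Theorem \ref{thm: main}. Let $\PP=\PP^{n+1}$ be the space of lines in $V=\C^{n+2}$, and let $S=\bigoplus S_j$ be its homogeneous coordinate ring. Let $F\in S_d$ be an equation of $X$, and let $J\subset S$ be the ideal generated by the partial derivatives of $F$. Write $h\in H^1(X,\Omega^1_X)$ for the class of $H$.

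We use the following properties of a very general $X$. It is smooth and simply connected. We have $\Pic X=\Z[H]$ by the theorems of Lefschetz and Noether--Lefschetz, and hence $\Aut X=(1)$ by \cite{MM}. Finally, after rescaling $F$, its coefficients are algebraically independent over $\Q$.

Let $Y^\circ$ be the smooth locus of $Y$, and put $X^\circ=f^{-1}(Y^\circ)$.
\end{setup}

The next lemma is contained in \cite[Proposition 2.2]{LLZ} and its proof.

\begin{lemma}\label{lem: basic}
The morphism $f$ is finite of degree $m\ge2$, and $Y$ is $\Q$-factorial and klt of Picard number one. The ramification divisor $R_f$ is nonzero.
\end{lemma}

\begin{proof}
Since $\Pic X=\Z[H]$, the pullback of an ample divisor is ample. So $f$ is finite and $Y$ has Picard number one, and $m\ge2$ because $Y$ is normal. The assertions on singularities follow from \cite[Lemma 5.16 and Proposition 5.20]{KM}. If $R_f=0$, the Galois closure of $f$ is \'etale over $X$ by purity, so it equals $X$. Then $f$ is Galois, contrary to $\Aut X=(1)$.
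\end{proof}

\begin{setup}\label{trace} {\bf The trace.}
By Lemma \ref{lem: basic}, $X\setminus X^\circ$ has codimension at least two. Write $R_f\sim eH$ and $-f^*K_Y\sim kH$. Then
\begin{equation}\label{eq: k}
e\ge1,\qquad k=e-d+n+2 .
\end{equation}
We identify $\omega_X\otimes f^*\omega_Y^{-1}$ with $\cO_X(e)$ on $X^\circ$, and let $r\in S_e$ represent $\det(df)$. Over $Y^\circ$ the morphism $f$ is flat, and the trace $f_*\omega_X\to\omega_Y$ gives an $\cO_Y$-linear map
\[
\tr:f_*\cO_{X^\circ}(e)\longrightarrow\cO_{Y^\circ},\qquad Q\longmapsto \operatorname{Tr}_{\C(X)/\C(Y)}(Q/r).
\]
As $H^0(Y^\circ,\cO_Y)=\C$, it induces a linear form $\tau:S_e\to\C$. For general $y\in Y$ and all $Q\in S_e$ we have
\begin{equation}\label{eq: tau}
\tau(Q)=\sum_{x\in f^{-1}(y)}\frac{Q}{r}(x),\qquad\text{and so}\qquad\tau(r)=m .
\end{equation}
\end{setup}

\begin{setup}\label{jacobian} {\bf The Jacobian ring.}
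Let $\xi\in H^1(X,T_X(-d))$ be the class of the normal sequence
\begin{equation}\label{eq: normal}
0\to T_X\to T_\PP|_X\to\cO_X(d)\to0 .
\end{equation}
The exterior powers $0\to\Omega_X^{p-1}(-d)\to\Omega^p_\PP|_X\to\Omega^p_X\to0$ of its dual have connecting maps
\[
\delta:H^i(X,\Omega_X^p(j))\to H^{i+1}(X,\Omega_X^{p-1}(j-d)),
\]
which commute with multiplication by polynomials. For $G\in S_d$ put $\theta_G=G\cdot\delta$. Fix an integer $a\ge0$. For $0\le q\le n$ put $c_q=(q+1)d-n-2+a$, and let $\gamma_q$ be the composite
\[
\gamma_q:S_{c_q}\twoheadrightarrow H^0(X,\Omega^n_X(a+qd))\xrightarrow{\ \delta^q\ }H^q(X,\Omega_X^{n-q}(a)).
\]
By construction,
\begin{equation}\label{eq: mult}
\theta_G(\gamma_q(A))=\gamma_{q+1}(GA)\qquad(0\le q<n).
\end{equation}
\end{setup}

The following facts go back to Griffiths, Flenner and Macaulay.

\begin{lemma}\label{lem: jacobian}
Let $a\ge0$ and $1\le q\le n$.
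\begin{enumerate}
\item A homogeneous polynomial $A$ satisfies $A\xi=0$ if and only if $A\in J$.
\item The kernel of $\gamma_q$ is $J_{c_q}$. The map $\gamma_q$ is surjective, except when $a=0$ and $2q=n$, where its image is a complement to $\C h^q$.
\item If $p+q\ne n$, then $H^q(X,\Omega^p_X(a))=0$, except when $a=0$ and $p=q$, where this group is $\C h^q$.
\item If $A$ is homogeneous of degree less than $d$ and $A\cdot S_d\subset J$, then $A\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $A\xi=0$ exactly when $A|_X$ lifts to a twist of $T_\PP|_X$ in \eqref{eq: normal}. Since $H^1(X,\cO_X(j))=0$ for all $j$, the Euler sequence shows that sections of such twists come from polynomial vector fields. Their images form the ideal $J/(F)$.

(2) By Bott's formula on $\PP$, we have $H^i(X,\Omega^p_\PP|_X(j))=0$ for $i>0$ and $j>d$. So for $j>d$ the map $\delta$ is surjective if $i=0$ and bijective if $i>0$. For $p=n$ the sequence defining $\delta$ is a twist of \eqref{eq: normal}, so the kernel of the first $\delta$ in $\gamma_q$ is given by (1). This proves (2) for $a>0$.

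For $a=0$, the last $\delta$ in $\gamma_q$ has $j=d$. For $i>0$ we have $H^i(X,\Omega^p_\PP|_X(d))\cong H^{i+1}(\PP,\Omega^p_\PP)$, which is nonzero only if $i=p-1$. The map from $H^i(X,\Omega_X^{p-1})$ to this group is the Gysin map. It is surjective, since it does not kill $h^{p-1}$. Hence this $\delta$ is again injective for $i>0$, and its image is the kernel of the Gysin map. This gives (2) for $a=0$.

(3) For $a=0$ this is the Lefschetz hyperplane theorem. For $a>0$ it is Akizuki--Nakano vanishing if $p+q>n$, and \cite[Satz 8.11]{Fl} if $p+q<n$.

(4) By Macaulay's theorem \cite[Section 6.2]{Vo}, $S/J$ is a Gorenstein Artin ring with socle in degree $(n+2)(d-2)$. Our assumptions give $n(d-2)\ge3$, that is, $2d-1\le(n+2)(d-2)$. Thus $\deg A+d$ is at most the socle degree, and (4) follows.
\end{proof}

\begin{lemma}\label{lem: rank one}
Let $\lambda$ be a nonzero linear form on $S_{e+d}$, where $e,d\ge1$. Suppose that the bilinear form $(Q,G)\mapsto\lambda(QG)$ on $S_e\times S_d$ has rank one. Then $\lambda$ is evaluation at a nonzero vector of $V$.
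\end{lemma}

\begin{proof}
This is classical. Powers of linear forms span $S_{e+d}$, so we can choose coordinates with $\lambda(x_0^{e+d})=1$ and $\lambda(x_ix_0^{e+d-1})=0$ for $i>0$. The rank condition gives $\lambda(QG)=\lambda(Qx_0^d)\,\lambda(x_0^eG)$. If $Q=x_iQ'$ with $i>0$, then
\[
\lambda(Qx_0^d)=\lambda(x_0Q'\cdot x_ix_0^{d-1})=\lambda(Q'x_0^{d+1})\,\lambda(x_ix_0^{e+d-1})=0,
\]
and hence $\lambda(QG)=0$ for all $G$. So $\lambda$ kills every monomial except $x_0^{e+d}$.
\end{proof}

\begin{lemma}\label{lem: deform}
For every $G\in S_d$ there is a class $\kappa(G)\in H^1(Y^\circ,T_Y)$ such that $df(G\xi)=f^*\kappa(G)$ in $H^1(X^\circ,f^*T_Y)$.
\end{lemma}

\begin{proof}
The coefficients of $F$ are algebraically independent over $\Q$, so there is a derivation $\partial:\C\to\C$ taking each of them to the corresponding coefficient of $G$. Make the base change of $f$ along the ring homomorphism
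\[
\C\to\C[\varepsilon]/(\varepsilon^2),\qquad c\mapsto c+\varepsilon\,\partial c .
\]
We get a morphism $X_\varepsilon\to Y_\varepsilon$ of flat schemes over $\C[\varepsilon]/(\varepsilon^2)$ which reduces to $f$ modulo $\varepsilon$. Here $X_\varepsilon$ is the hypersurface $F+\varepsilon G=0$, whose Kodaira--Spencer class is $G\xi$ with a suitable sign convention. Let $\kappa(G)$ be the Kodaira--Spencer class of $Y_\varepsilon|_{Y^\circ}$. The asserted equality is the functoriality of these classes.
\end{proof}

\begin{proposition}[Key Proposition]\label{prop: key}
For every $G\in S_d$ we have $df(G\xi)=0$ in $H^1(X^\circ,f^*T_Y)$.
\end{proposition}

\begin{proof}
For $A\in S_{e+d}$, the class $df(A\xi)$ lies in
\[
H^1(X^\circ,f^*T_Y\otimes\cO_X(e))=H^1(Y^\circ,T_Y\otimes f_*\cO_X(e)).
\]
Applying $\tr$ to it defines a linear map $\Lambda:S_{e+d}\to H^1(Y^\circ,T_Y)$. By Lemma \ref{lem: jacobian}(1), $\Lambda$ vanishes on $J_{e+d}$. By Lemma \ref{lem: deform} and the $\cO_Y$-linearity of $\tr$,
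\begin{equation}\label{eq: rank}
\Lambda(QG)=\tr\big(Q\cdot f^*\kappa(G)\big)=\tau(Q)\,\kappa(G)\qquad(Q\in S_e,\ G\in S_d).
\end{equation}

Suppose that $\Lambda\ne0$. Compose it with a linear form on $H^1(Y^\circ,T_Y)$ to get a nonzero linear form $\lambda$ on $S_{e+d}$. Since $e\ge1$, Lemma \ref{lem: rank one} and \eqref{eq: rank} show that $\lambda$ is evaluation at a nonzero vector. This vector is a common zero of $J_{e+d}$, which contradicts the smoothness of $X$. Hence $\Lambda=0$. Taking $Q=r$ in \eqref{eq: rank} gives $m\,\kappa(G)=0$, and the proposition follows from Lemma \ref{lem: deform}.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

\begin{proof}[{\bf Proof of Theorem \ref{thm: main}}]
(1) On $X^\circ$, the adjugate of $df$ is a map $f^*T_Y\to T_X(e)$ whose composite with $df$ is multiplication by $r$. By Proposition \ref{prop: key}, the class $rG\xi\in H^1(X,T_X(e))$ therefore vanishes on $X^\circ$, for every $G\in S_d$. Restriction to $X^\circ$ is injective on $H^1$ of a vector bundle, because the complement has codimension at least two. So Lemma \ref{lem: jacobian}(1) gives
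\[
r\cdot S_d\subset J .
\]
If $e\le d-2$, then Lemma \ref{lem: jacobian}(4) gives $r\in J_e=0$, which is absurd. Hence
\begin{equation}\label{eq: e}
e\ge d-1,
\end{equation}
and $k\ge n+1$ by \eqref{eq: k}. Together with Lemma \ref{lem: basic}, this proves (1).

We prove (2) and (3) together. Let $D$ be an ample Weil divisor or zero, and write $f^*D\sim aH$ with $a\ge0$. For a vector bundle $E$ on $X$, the sheaf $f_*E$ is reflexive. Maps between reflexive sheaves on $Y$ can be constructed and compared over $Y^\circ$. In this way we get maps
\[
u_p:\Omega_Y^{[p]}(D)\to f_*\Omega_X^p(a),\qquad v_p:f_*\Omega_X^p(a)\to\Omega_Y^{[p]}(D).
\]
Here $u_p$ is the pullback of forms. The map $v_p$ is the trace of forms: it is obtained from
\[
\Omega^p_X=\textstyle\bigwedge^{n-p}T_X\otimes\omega_X\xrightarrow{\ \wedge^{n-p}df\ }\bigwedge^{n-p}f^*T_Y\otimes\omega_X=f^*\Omega_Y^p\otimes\cO_X(e)
\]
by twisting by $f^*D$, pushing forward and applying $\tr$. The displayed map sends the pullback of a form on $Y^\circ$ to $r$ times that form, so $v_pu_p=m$. Thus $\pi=\frac1m u_pv_p$ acts as a projector on $H^q(X,\Omega^p_X(a))$, with
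\[
\im\pi\cong H^q(Y,\Omega_Y^{[p]}(D)).
\]

\begin{claim}\label{claim: theta}
For all $G\in S_d$ we have $\theta_G\circ\pi=0$ and $\pi\circ\theta_G=0$.
\end{claim}

To prove the claim, pull back \eqref{eq: normal} along $G:\cO_X\to\cO_X(d)$. This gives an extension $0\to T_X\to\cT\to\cO_X\to0$ with class $G\xi$, and $\theta_G$ is the connecting map of the twist by $\cO_X(a)$ of
\begin{equation}\label{eq: wedge}
0\to\Omega_X^{p-1}\to\textstyle\bigwedge^p\cT^\vee\to\Omega^p_X\to0 .
\end{equation}
By Proposition \ref{prop: key}, $df$ extends over $X^\circ$ to a map $\phi:\cT\to f^*T_Y$. Then $\wedge^p\phi^\vee$ lifts $u_p$ to a map into $f_*(\bigwedge^p\cT^\vee(a))$, first over $Y^\circ$ and hence over $Y$. So $\theta_G\circ u_p=0$ on cohomology.

Since $\det\cT^\vee=\omega_X$, the first map in \eqref{eq: wedge} is, up to sign, the inclusion
\[
\textstyle\bigwedge^{n+1-p}T_X\otimes\omega_X\to\bigwedge^{n+1-p}\cT\otimes\omega_X .
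\]
Hence $\wedge^{n+1-p}\phi$, followed by $\tr$, extends $v_{p-1}$ to $f_*(\bigwedge^p\cT^\vee(a))$. So $v_{p-1}\circ\theta_G=0$ on cohomology. This proves Claim \ref{claim: theta}.

\begin{claim}\label{claim: meet}
For $1\le q\le n$ we have $\im\pi\cap\im\gamma_q=0$ in $H^q(X,\Omega_X^{n-q}(a))$.
\end{claim}

Let $\eta=\gamma_q(A)$ satisfy $\pi\eta=\eta$. If $c_q\ge d$, then $S_{c_q}=S_d\cdot S_{c_{q-1}}$. By \eqref{eq: mult}, $\eta$ is a sum of classes in the images of the maps $\theta_G$, so $\eta=\pi\eta=0$ by Claim \ref{claim: theta}. If $c_q<d$, then $q<n$, because $c_n\ge(n+1)d-n-2\ge d$. For all $G\in S_d$ we get
\[
\gamma_{q+1}(GA)=\theta_G\,\pi\eta=0 .
\]
Thus $A\cdot S_d\subset J$ by Lemma \ref{lem: jacobian}(2), and $A\in J$ by Lemma \ref{lem: jacobian}(4). So $\eta=0$. This proves Claim \ref{claim: meet}.

Suppose now that $D$ is ample, so that $a>0$, and let $q>0$. By Lemma \ref{lem: jacobian}, the group $H^q(X,\Omega^p_X(a))$ is zero if $p+q\ne n$, and equals $\im\gamma_q$ if $p+q=n$. In both cases $\im\pi=0$. Since $T_Y=\Omega_Y^{[n-1]}(-K_Y)$ and $-K_Y$ is ample, this proves (2).

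Suppose next that $D=0$. A multiple of $H$ is the pullback of a Cartier divisor, so every power $h^q$ lies in $\im\pi$. Lemma \ref{lem: jacobian} and Claim \ref{claim: meet} then give the stated values of $H^q(Y,\Omega_Y^{[p]})$ for $q>0$. For $q=0$, note that $H^0(X,\Omega^p_X)=0$ for $0<p<n$, and that $H^0(Y,K_Y)=0$ by (1).

Finally, $u_p$ and $v_p$ commute with the exterior derivative, as one checks where $f$ is \'etale. So the analytic complex $\Omega_Y^{[\bullet]}$ is a direct summand of $f_*\Omega_X^\bullet$. It is therefore exact in positive degrees, and resolves the constant sheaf $\C_Y$. By GAGA, its Hodge spectral sequence is concentrated in the terms with $p=q$. This gives the Betti numbers and proves (3).
\end{proof}

\section{Degrees of morphisms and criteria for the projective space}

We first bound $m=\deg f$ in terms of the linear span of a general fibre.

\begin{lemma}\label{lem: CB}
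Let $1\le s\le n$. If a general fibre of $f$ contains $s+1$ linearly independent points, then $m\ge e+s$.
\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be the fibres over a general pair of points of $Y$. The points of $Z$ span only finitely many proper linear subspaces of $\PP$, and none of these contains $X$. So we may assume:
\begin{itemize}
\item[$(*)$] no point of $Z'$ lies in a proper linear subspace spanned by points of $Z$, and the same holds with $Z$ and $Z'$ exchanged.
\end{itemize}
By \eqref{eq: tau}, the sums of $Q/r$ over $Z$ and over $Z'$ agree for every $Q\in S_e$. Hence no form of degree $e$, and so no form of degree at most $e$, is nonzero at exactly one point of $Z\cup Z'$.

Choose linearly independent points $x,z_1,\dots,z_s\in Z$, and distinct points $z_0',\dots,z_s'\in Z'$. By $(*)$, there is a hyperplane through $z_1,\dots,z_s,z_0'$ and a hyperplane through $z'_1,\dots,z'_s$, both missing $x$. There remain $m-s-1$ points in each of $Z\setminus\{x\}$ and $Z'$. Match them in pairs $(z,z')$. By $(*)$ again, each pair lies on a hyperplane missing $x$. The product of all these linear forms has degree $m-s+1$, and $x$ is the only point of $Z\cup Z'$ at which it is nonzero. So $m-s+1>e$.
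\end{proof}

As in \cite[Proposition 4.2]{LLZ}, let $t$ be the least positive integer such that $tH\sim f^*L$ for some Weil divisor $L$ on $Y$. The pullback of any Weil divisor on $Y$ is then linearly equivalent to an integer multiple of $tH$.

\begin{proposition}\label{prop: t}
The integer $t$ divides $m$, and $t\ne m$.
\end{proposition}

\begin{proof}
From $tH\sim f^*L$ we get $f_*H\sim_\Q\frac mtL$, so $f^*f_*H\sim mH$. Hence $t$ divides $m$.

Suppose that $t=m$. Since $k$ is a positive multiple of $t$, \eqref{eq: k} gives
\[
e\ge m+d-n-2>m-n .
\]
By Lemma \ref{lem: CB}, a general fibre spans a linear subspace of some dimension $s<n$. These subspaces cover a dense subset of $X$, so they define a nonconstant rational map $\psi$ from $Y$ to a Grassmannian. The pullback under $\psi$ of a general Pl\"ucker hyperplane is a nonzero effective Weil divisor $M$. Thus $f^*M\sim bH$ with $b\ge t=m$.

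Let $g:W\to Y$ be the Galois closure of $f$, and let $p_1,\dots,p_m:W\to X$ be the morphisms over $Y$. Each $p_j^*H$ is $\Q$-linearly equivalent to the ample $\Q$-divisor $H_W=\frac1tg^*L$. Number the $p_j$ so that $p_1(w),\dots,p_{s+1}(w)$ are linearly independent for general $w\in W$. Then $\psi\circ g$ is defined by the section
\[
p_1\wedge\dots\wedge p_{s+1}\in\textstyle\bigwedge^{s+1}V\otimes H^0(W,p_1^*H+\dots+p_{s+1}^*H).
\]
If $E\ge0$ is the divisorial part of its zero scheme, then
\[
(s+1)H_W\sim_\Q g^*M+E\sim_\Q bH_W+E .
\]
As $s+1\le m\le b$, we get $s+1=m$ and $E=0$. So $p_1(w),\dots,p_m(w)$ are distinct for all $w$ outside a subset of codimension two. This means that $R_f=0$, contrary to Lemma \ref{lem: basic}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm: degree}}]
(1) Lemma \ref{lem: CB} with $s=1$, together with \eqref{eq: k} and \eqref{eq: e}, gives
\[
m\ge e+1=d+k-n-1\ge d .
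\]
For a linear projection, both inequalities are equalities.

Conversely, suppose that $m=e+1$. By Lemma \ref{lem: CB} with $s=2$, the fibre over a general point $y$ lies on a line. Let $V_y\subset V$ be the corresponding two-dimensional subspace. By \eqref{eq: tau}, the nonzero element $\tau$ of $S_e^\vee=\Sym^eV$ lies in $\Sym^eV_y$. For a general pair $(y,y')$ we have $V_y\ne V_{y'}$, and
\[
\tau\in\Sym^eV_y\cap\Sym^eV_{y'}=\Sym^e(V_y\cap V_{y'}).
\]
So $\tau=w^e$ for a nonzero vector $w\in V_y$. The point $o=[w]\in\PP$ depends only on $\tau$. Hence the projection $\operatorname{pr}_o:X\dashrightarrow\PP^n$ is constant on general fibres of $f$, and $\operatorname{pr}_o=g\circ f$ for a rational map $g:Y\dashrightarrow\PP^n$.

The degree of $\operatorname{pr}_o$ is $d-1$ if $o\in X$, and $d$ otherwise. Since $m\ge d$, we conclude that $o\notin X$ and that $g$ is birational. The graph of $g$ is the image of $X$ in $Y\times\PP^n$, so it is finite and birational over both factors. By Zariski's main theorem, $g$ is an isomorphism.

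(2) Put $\alpha=[H]^{n/2}\in H^n(X,\Z)$. By the Lefschetz hyperplane theorem, $H_n(X,\Z)\to H_n(\PP,\Z)$ is surjective. So there is a class $\beta\in H^n(X,\Z)$ with $\alpha\cdot\beta=1$.

Since $Y$ is normal, summing over fibres with local degrees defines a map of sheaves $f_*\Z_X\to\Z_Y$. The resulting transfer $f_!:H^*(X,\Z)\to H^*(Y,\Z)$ satisfies $f_!f^*=m$ and the projection formula. By Theorem \ref{thm: main}(3) we have $f^*H^n(Y,\Q)=\Q\alpha$, so $f^*f_!\beta=c\,\alpha$ for some $c\in\Q$. The number $c=(f^*f_!\beta)\cdot\beta$ is an integer. Both $\alpha$ and a generator of $H^{2n}(X,\Q)$ are pulled back from rational classes on $Y$. Hence
\[
cd=(f^*f_!\beta)\cdot\alpha=\int_Xf^*f_!(\beta\cup\alpha)=m\,(\beta\cdot\alpha)=m .
\]

(3) If $n$ is even and $m$ is prime, then $m=d$ by (2). If $Y$ is factorial and $m$ is prime, then $t=1$ by Proposition \ref{prop: t}, so $H\sim f^*L$ with $L$ Cartier and ample. Then $d=mL^n\ge m$. In both cases (1) shows that $f$ is a linear projection.
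\end{proof}

For fourfolds we use Chern numbers. Computations of this kind for manifolds with the rational cohomology of $\PP^4$ go back to Wilson \cite{Wi}. The sign of $\chi(T_Y)$ is used as a test for Bott vanishing in \cite{KT} and \cite{Wa}.

\begin{proof}[{\bf Proof of Corollary \ref{cor: pn}}]
By Theorem \ref{thm: main}, $Y$ is a Fano manifold of Picard number one satisfying Bott vanishing. For $n=2$ it is $\PP^2$. Kawakami and Totaro show that such a manifold is a projective space if it is a hypersurface \cite[Proposition 3.2]{KT} or a threefold \cite[Proposition 3.8]{KT}.

Let $n=4$, and write $c_i=c_i(Y)$, $x=c_1^4$ and $y=c_1^2c_2$. We use two results on Fano fourfolds of Picard number one. First, $x\le625$, with equality only for $\PP^4$ \cite{Hw03}. Second, $T_Y$ is stable \cite{PW,Hw98}, so $y>0$ by Bogomolov's inequality. The Riemann--Roch theorem gives
\begin{align*}
720\,\chi(\cO_Y)&=-x+4y+3c_2^2+c_1c_3-c_4,\\
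\chi(\Omega^1_Y)&=4\chi(\cO_Y)-\tfrac1{12}(c_1c_3+2c_4),\\
\chi(T_Y)&=4\chi(\cO_Y)+\tfrac1{12}(2x-5y+5c_1c_3-2c_4).
\end{align*}
By Theorem \ref{thm: main}(3), we have $\chi(\cO_Y)=1$, $\chi(\Omega_Y^1)=-1$ and $c_4=5$. Hence $c_1c_3=50$, and
\begin{equation}\label{eq: chern}
3c_2^2+4y-x=675,\qquad\chi(T_Y)=24+\tfrac1{12}(2x-5y).
\end{equation}

Since $b_4(Y)=1$, we can write $c_2=\frac vuc_1^2$ in $H^4(Y,\Q)$, with coprime positive integers $u,v$. As $c_2^2=xv^2/u^2$ is an integer, $x=gu^2$ for a positive integer $g$. The first equation in \eqref{eq: chern} becomes $gw=675$, where
\[
w=3v^2+4uv-u^2,\qquad\text{that is,}\qquad(3v+2u)^2=7u^2+3w .
\]
Now $7$ is not a square modulo $5$ and $u,v$ are coprime, so $5\nmid w$. Thus $w$ divides $27$. The bound $x\le625$ reads $27u^2\le25w$, which excludes $w=1$. The remaining cases are as follows.
\begin{itemize}
\item If $w=3$, then $u=1$ and $3v+2=4$, which is impossible.
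\item If $w=9$, then $u\le2$, and $7u^2+27\in\{34,55\}$ is not a square.
\item If $w=27$, then $u\le5$, and $7u^2+81$ is a square only for $u=3$ and $u=5$. In both cases $v=2$.
\end{itemize}
So $(x,y)$ is $(225,150)$ or $(625,250)$. In the first case $\chi(T_Y)=-1$ by \eqref{eq: chern}. But Theorem \ref{thm: main}(2), applied to $T_Y=\Omega^3_Y(-K_Y)$, gives $\chi(T_Y)=h^0(Y,T_Y)\ge0$. Hence $x=625$ and $Y\cong\PP^4$.
\end{proof}

\section{Further questions}\label{sec: questions}

Theorem \ref{thm: main} reduces Conjecture \ref{conj} to a question in which the hypersurface no longer appears.

\begin{question}\label{q: bott}
Let $Y$ be a Fano manifold with the Hodge numbers of $\PP^n$ which satisfies Bott vanishing. Is $Y\cong\PP^n$?
\end{question}

The proof of Corollary \ref{cor: pn} gives a positive answer for $n\le4$. A positive answer in dimension $n\ge5$ would prove Conjecture \ref{conj} in that dimension for all $d\ge3$ and all morphisms of degree at least two.

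Our proof of Theorem \ref{thm: degree}(2) uses the class $[H]^{n/2}$, so it does not apply in odd dimension.

\begin{question}
In the situation of Theorem \ref{thm: main}, does $d$ divide $\deg f$ when $n$ is odd?
\end{question}

A positive answer would remove the factoriality assumption from Theorem \ref{thm: degree}(3). Finally, our arguments use the finiteness of $f$, and they do not settle the Guerra--Pirola conjecture on dominant rational maps from $X$ (see \cite[Conjecture 5.1]{LLZ}).

\begin{thebibliography}{99}

\bibitem{Am97} E. Amerik, \emph{Maps onto certain Fano threefolds}, Doc. Math. \textbf{2} (1997), 195--211.

\bibitem{Am98} E. Amerik, \emph{On a problem of Noether--Lefschetz type}, Compositio Math. \textbf{112} (1998), 255--271.

\bibitem{BCD} F. Bastianelli, R. Cortini and P. De Poi, \emph{The gonality theorem of Noether for hypersurfaces}, J. Algebraic Geom. \textbf{23} (2014), 313--339.

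\bibitem{Fl} H. Flenner, \emph{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. \textbf{328} (1981), 128--160.

\bibitem{Hw98} J.-M. Hwang, \emph{Stability of tangent bundles of low dimensional Fano manifolds with Picard number 1}, Math. Ann. \textbf{312} (1998), 599--606.

\bibitem{Hw03} J.-M. Hwang, \emph{On the degrees of Fano 4-folds of Picard number 1}, J. Reine Angew. Math. \textbf{556} (2003), 225--235.

\bibitem{KT} T. Kawakami and B. Totaro, \emph{Endomorphisms of varieties and Bott vanishing}, J. Algebraic Geom. \textbf{34} (2025), 381--405.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{LLZ} Y. Lee, Y. Luo and D.-Q. Zhang, \emph{Morphisms from a very general hypersurface}, arXiv:1908.06894.

\bibitem{MM} H. Matsumura and P. Monsky, \emph{On the automorphisms of hypersurfaces}, J. Math. Kyoto Univ. \textbf{3} (1963/64), 347--361.

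\bibitem{PW} T. Peternell and J. A. Wi\'sniewski, \emph{On stability of tangent bundles of Fano manifolds with $b_2=1$}, J. Algebraic Geom. \textbf{4} (1995), 363--384.

\bibitem{Vo} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge Stud. Adv. Math. 77, Cambridge Univ. Press, 2003.

\bibitem{Wa} J. Wang, \emph{Families of smooth Fano fourfolds of Picard rank 1 without Bott vanishing}, arXiv:2606.13466.

\bibitem{Wi} P. M. H. Wilson, \emph{On projective manifolds with the same rational cohomology as $\PP^4$}, Rend. Sem. Mat. Univ. Politec. Torino, special issue (1986), 15--23.

\end{thebibliography}

\end{document}
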